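\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\epsest}{\epsilon_{\mathrm{est}}}
\newcommand{\cest}{c_{\mathrm{est}}}
\newcommand{\prest}{\delta_{\mathrm{est}}}
\newcommand{\mtot}{m_{\mathrm{tot}}}
\newcommand{\EG}{\mathrm{EstimateGains}}

\title{Low-Adaptivity Influence Maximization with Untested Batches:\\
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

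\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Spaeh, Haris, Ene and Nguyen
(2026): polylogarithmically many rounds of noisy marginal gain estimates
suffice to maximize a monotone submodular influence function to within a
factor of nearly $1-1/e$. Their algorithm tests random prefixes to decide
how many nodes to add in a round. We show that no test is needed. It is
enough to add a fixed number of random nodes whose estimates exceed the
current threshold, because a single telescoping product bounds the number of
bad choices over the whole run. The proof is self-contained, and Markov's
inequality is the only tail bound it uses. It gives the same approximation
ratio and success probability, with a smaller additive error and a smaller
bound on the number of rounds.
\end{abstract}

\section{Introduction}

Influence maximization asks for $k$ nodes of an $n$-node network from which a
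diffusion process spreads as widely as possible. In many models the expected
spread is monotone and submodular \citep{kempe15}, so Greedy achieves a
$1-1/e$ approximation \citep{nemhauser78}. Marginal gains usually have to be
estimated, by simulation or by sketching, and Greedy asks for new estimates
$k$ times.

\citet{spaeh26} reduce this to a polylogarithmic number of times. Their main
theorem (Theorem~3.2, restated as Theorem~B.1) allows estimates with both
multiplicative and additive error, and each of their optimization algorithms
is built on it. Following \citet{chen21}, they discard nodes of low gain,
permute the rest, and add the longest prefix whose estimated average gain is
high. The analysis locates a critical prefix length, shows that the algorithm
reaches it with probability $1/2$, and then compares the rounds with
independent trials to show that the candidates run out in time.

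That argument makes every batch of added nodes good. Our starting point is
that only the total number of bad nodes matters. A random batch is likely to
contain many bad nodes only if adding it eliminates many candidates, and this
cannot happen often. We can therefore fix the batch size in advance and accept
every batch.

\subsection{Our contributions}

\begin{itemize}
\item \textbf{A simpler algorithm and proof:} Our algorithm alternates between
filtering and adding $b$ random candidates. It estimates only the gains of
single nodes, and it has no prefix search and no failure exit. The bound on the
number of rounds is immediate. The analysis consists of one short probabilistic
lemma and the usual Greedy recurrence.
\item \textbf{The full guarantee:} We obtain the approximation ratio and the
success probability of \citet{spaeh26} under the same assumptions
(Theorem~\ref{thm:main}). The additive loss improves from $3k\cest$ to
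$2k\cest$, where $\cest$ is the additive error of an estimate. In the number of
rounds, the coefficient of $\log(1/\delta)$ improves from
$\widetilde O(\epsilon^{-2})$ to $O(\epsilon^{-1})$.
\item \textbf{The same applications:} With standard estimators, we recover
their sample bound for general models with a known variance bound and their
nearly-linear running time for observed cascades.
\end{itemize}

\paragraph{Scope} We prove the guarantee for our algorithm, which takes the
place of theirs. Some change of algorithm is necessary, since the two printed
versions of their pseudocode miss the guarantee on simple instances, even with
exact estimates (Appendix~\ref{app:printed}). Their empirical variance
estimator and their tail bound for independent cascades do not depend on the
main theorem, and we do not revisit them.

\subsection{Related Work}

\paragraph{Low-Adaptivity Maximization} \citet{bs18} initiate the study of
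adaptive rounds in submodular maximization. \citet{brs19a}, \citet{ene19},
\citet{fahrbach19} and \citet{chekuri19} reach $1-1/e-\epsilon$ in
$O_\epsilon(\log n)$ rounds. Blocks of a fixed size already appear in
\citet{bs18} and \citet{brs19a}, who filter repeatedly against sampled sets
until a random block is valuable enough. Closest to our work is adaptive
sequencing \citep{brs19b,breuer20,chen21}. From it we take the observation that
a random candidate is bad with probability equal to the fraction of candidates
that can now be discarded. These algorithms use the observation to search for a
safe batch size in each round. We use it only in the analysis, aggregated over
all rounds. Decreasing thresholds are due to \citet{bv14}, and
\citet{chenxing23} study them under noise.

\paragraph{Parallel Set Cover} \citet{dhulipala24} also add random samples
without testing them. For set cover, they control the waste by raising the
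sampling probability slowly. In our setting the budget $k$ gives a scale
against which to measure the waste, and one batch size serves for the whole
run.

\paragraph{Influence Maximization} \citet{sadeh20} bound the number of
simulations needed in general models using median-of-means estimates.
Reachability sketches are due to \citet{cohen97}, and \citet{cohen14} combine
them with Greedy. For the independent cascade model, \citet{seddighin26} gives
a nearly-linear time algorithm based on reverse sampling.

\section{Preliminaries}

Let $V$ be a set of $n\ge2$ nodes, let $1\le k\le n$, and let
$f\colon2^V\to\mathbb{R}_{\ge0}$ be monotone and submodular. We write
$f(T\mid S)=f(S\cup T)-f(S)$, and $f(u\mid S)$ when $T=\{u\}$. Let $S^*$
maximize $f$ over the sets of size at most $k$, and let $\opt=f(S^*)$. For all
$S'\subseteq S\subseteq V$ and $u\in V$, monotonicity and submodularity give
\begin{equation}\label{eq:submod}
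0\le f(u\mid S)\le f(u\mid S')
\qquad\text{and}\qquad
\opt-f(S)\le\sum_{v\in S^*}f(v\mid S).
\end{equation}
The notation $\widetilde O$ hides powers of $\log n$.

\subsection{Stochastic diffusion models}

Here $f(S)$ is the expected number of active nodes after $\tau$ steps of a
random diffusion in which the seeds $S$ are active from the start and
$f(\emptyset)=0$. We assume that $f$ is monotone and submodular. We access it
through independent \emph{samples}: random set functions $\widehat f$, not
necessarily submodular, with $\E[\widehat f(S)]=f(S)$ for every $S$. Note that
$1\le\opt\le n$.

\subsection{Observed cascades}

Here the input consists of nonempty directed graphs $G_i=(V_i,E_i)$ for
$1\le i\le\ell$, with $V=\bigcup_iV_i$ and total size
$\mtot=\sum_i(|V_i|+|E_i|)$. Let $\Reach_i(S)$ be the set of nodes at distance
at most $\tau$ from $S\cap V_i$ in $G_i$. The objective is
$f(S)=\frac1\ell\sum_i|\Reach_i(S)|$. Since $\sum_uf(\{u\})\ge f(V)\ge1$, we
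have $1/n\le\opt\le n$.

\section{Our algorithms}

This section presents the algorithm and its guarantees. The complete proof of
the main theorem is in Appendix~\ref{app:main}.

\subsection{Algorithmic template}

\begin{algorithm}[h]
\caption{Threshold Greedy with untested batches.}
\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $\epsilon,\delta\in(0,1)$ and bounds
$0<a\le\opt\le A$
\State $R\gets\lceil\log_{1+\epsilon}(eA/a)\rceil$;\quad
$\Lambda\gets R\log_2(n+1)+\log_2(1/\delta)$;\quad
$b\gets\lceil\epsilon k/\Lambda\rceil$;\quad $S\gets\emptyset$
\For{$r=1,\dots,R$} \Comment{phase $r$}
  \State $U\gets V$;\quad $\alpha_r\gets(1+\epsilon)^{-r}A/k$
  \Loop
    \State $\{X(u\mid S):u\in U\}\gets\EG(U,S)$
    \State $U\gets\{u\in U:X(u\mid S)\ge\alpha_r\}$
    \State \textbf{if} $U=\emptyset$ \textbf{then break}
      \Comment{phase $r$ is complete}
    \For{$b$ times} \Comment{one batch}
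      \State draw $v$ uniformly at random from $U$;\quad $S\gets S\cup\{v\}$
      \State \textbf{if} $k$ draws have been made in total
        \textbf{then return} $S$
    \EndFor
  \EndLoop
\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} lowers a threshold over $R$ phases. Within a phase,
it alternates between filtering the candidate set $U$ and drawing a batch from
it. Draws are made with replacement, and each one uses a unit of budget even if
the node is already in $S$.

\paragraph{Estimation subroutine} We use the error model of \citet{spaeh26}.
Their subroutine also estimates the gains of larger sets, which the template
does not need.

\begin{defn}\label{def:est}
A call $\EG(U,S)$ returns a number $X(u\mid S)$ for each $u\in U$. The call is
\emph{accurate} if
\[
|X(u\mid S)-f(u\mid S)|\le\epsest f(u\mid S)+\cest
\qquad\text{for all }u\in U.
\]
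The subroutine has multiplicative error $\epsest\ge0$, additive error
$\cest\ge0$ and failure probability $\prest$ if each call, given everything
that precedes it, is accurate with probability at least $1-\prest$.
\end{defn}

\paragraph{Why no test is needed} Suppose that adding a batch pushes a fraction
$p$ of the candidates below the threshold. Then each draw in that batch had
probability at most $p$ of being bad, and the next filter shrinks $U$ by the
same fraction. These fractions sum to $O(\log n)$ in a phase. We thus expect
$O(bR\log n)$ bad draws in total, and $b$ is chosen to keep their number below
$\epsilon k$.

\paragraph{Algorithm guarantee} Making this count precise gives our main
result.

\begin{thm}\label{thm:main}
Let $\EG$ have multiplicative error $\epsest$, additive error $\cest$ and
failure probability $\prest$. Algorithm~\ref{alg:main} always returns a set $S$
with $|S|\le k$ after at most
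\[
N=R+\Big\lceil\frac{\Lambda}{\epsilon}\Big\rceil
=O\Big(\frac{\log n}{\epsilon^2}\log\frac{eA}{a}
+\frac1\epsilon\log\frac1\delta\Big)
\]
calls to $\EG$. With probability at least $1-N\prest-\delta$,
\[
f(S)\ge\Big(1-\frac1e-\epsest-\epsilon\Big)\opt-2k\cest .
\]
\end{thm}

\paragraph{Comparison with prior work} Theorem~\ref{thm:main} gives both forms
of the guarantee of \citet{spaeh26}. Their Theorem~3.2 uses no guess for
$\opt$, and its algorithm makes $O(\epsilon^{-2}\log n\log(n/\delta))$ calls.
Taking $(a,A)=(1/n,n)$, we make
$O(\epsilon^{-2}\log^2n+\epsilon^{-1}\log(1/\delta))$. Their Theorem~B.1
assumes a guess $g\in[\opt/2,2\,\opt]$ and uses
$O(\epsilon^{-2}\log(n/\delta))$ calls. Taking $(a,A)=(g/2,2g)$, we make
$O(\epsilon^{-2}\log n+\epsilon^{-1}\log(1/\delta))$. As in their work, a call
asks for at most $n$ estimates.

\subsection{Our algorithm for general stochastic diffusion models}

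Like \citet{spaeh26}, we combine the template with median-of-means estimates
and a halving search for $\opt$. This recovers their Theorem~3.4. Here and in
the next subsection,
$N=O(\epsilon^{-2}\log^2n+\epsilon^{-1}\log(1/\delta))$.

\begin{thm}\label{thm:general}
Suppose we are given $W$ such that $\Var[\widehat f(T\mid S)]\le W$ whenever
$|S\cup T|\le k$. There is an algorithm that, with probability at least
$1-\delta$, finds a $(1-1/e-\epsilon)$-approximate solution using
$\widetilde O\big(N\big(1+\frac{k^2W}{\epsilon^2\opt^2}\big)
\log\frac N\delta\big)$ samples.
\end{thm}

\subsection{Our algorithm for observed cascades}

Again like \citet{spaeh26}, we answer each call with new reachability sketches.
This recovers their Theorem~3.9.

\begin{thm}\label{thm:cascades}
On observed cascades, a $(1-1/e-\epsilon)$-approximate solution can be found
with probability at least $1-\delta$ in time
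$\widetilde O\big(N\epsilon^{-2}\log(\ell N/\delta)\,\mtot\big)$. The time
bound holds in the worst case for $\tau=n$ and in expectation for $\tau<n$.
\end{thm}

\section{Conclusion}

Under a cardinality constraint, low adaptivity does not require checking a
batch before adding it. A bad batch shrinks the candidate set, and this limits
the total waste. Estimation error then enters only through comparisons of
single gains with a threshold, just as it does in sequential threshold Greedy.

\begin{thebibliography}{99}
\small

\bibitem[Badanidiyuru and Vondr\'ak(2014)]{bv14}
A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular
functions. In \emph{SODA}, 2014.

\bibitem[Balkanski and Singer(2018)]{bs18}
E.~Balkanski and Y.~Singer. The adaptive complexity of maximizing a submodular
function. In \emph{STOC}, 2018.

\bibitem[Balkanski et~al.(2019a)]{brs19a}
E.~Balkanski, A.~Rubinstein, and Y.~Singer. An exponential speedup in parallel
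running time for submodular maximization without loss in approximation. In
\emph{SODA}, 2019.

\bibitem[Balkanski et~al.(2019b)]{brs19b}
E.~Balkanski, A.~Rubinstein, and Y.~Singer. An optimal approximation for
submodular maximization under a matroid constraint in the adaptive complexity
model. In \emph{STOC}, 2019.

\bibitem[Breuer et~al.(2020)]{breuer20}
A.~Breuer, E.~Balkanski, and Y.~Singer. The FAST algorithm for submodular
maximization. In \emph{ICML}, 2020.

\bibitem[Chekuri and Quanrud(2019)]{chekuri19}
C.~Chekuri and K.~Quanrud. Submodular function maximization in parallel via the
multilinear relaxation. In \emph{SODA}, 2019.

\bibitem[Chen et~al.(2021)]{chen21}
Y.~Chen, T.~Dey, and A.~Kuhnle. Best of both worlds: Practical and
theoretically optimal submodular maximization in parallel. In \emph{NeurIPS},
2021. Corrected version: arXiv:2111.07917v3.

\bibitem[Chen et~al.(2023)]{chenxing23}
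W.~Chen, S.~Xing, and V.~G. Crawford. A threshold greedy algorithm for noisy
submodular maximization. arXiv:2312.00155, 2023.

\bibitem[Cohen(1997)]{cohen97}
E.~Cohen. Size-estimation framework with applications to transitive closure and
reachability. \emph{Journal of Computer and System Sciences}, 55(3):441--453,
1997.

\bibitem[Cohen et~al.(2014)]{cohen14}
E.~Cohen, D.~Delling, T.~Pajor, and R.~F. Werneck. Sketch-based influence
maximization and computation: Scaling up with guarantees. In \emph{CIKM}, 2014.

\bibitem[Dhulipala et~al.(2024)]{dhulipala24}
L.~Dhulipala, M.~Dinitz, J.~{\L}\k{a}cki, and S.~Mitrovi\'c. Parallel set cover
and hypergraph matching via uniform random sampling. arXiv:2408.13362, 2024.

\bibitem[Ene and Nguyen(2019)]{ene19}
A.~Ene and H.~L. Nguyen. Submodular maximization with nearly-optimal
approximation and adaptivity in nearly-linear time. In \emph{SODA}, 2019.

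\bibitem[Fahrbach et~al.(2019)]{fahrbach19}
M.~Fahrbach, V.~Mirrokni, and M.~Zadimoghaddam. Submodular maximization with
nearly optimal approximation, adaptivity and query complexity. In \emph{SODA},
2019.

\bibitem[Kempe et~al.(2015)]{kempe15}
D.~Kempe, J.~Kleinberg, and \'E.~Tardos. Maximizing the spread of influence
through a social network. \emph{Theory of Computing}, 11:105--147, 2015.

\bibitem[Nemhauser et~al.(1978)]{nemhauser78}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations
for maximizing submodular set functions~I. \emph{Mathematical Programming},
14:265--294, 1978.

\bibitem[Sadeh et~al.(2020)]{sadeh20}
G.~Sadeh, E.~Cohen, and H.~Kaplan. Sample complexity bounds for influence
maximization. In \emph{ITCS}, 2020.

\bibitem[Seddighin(2026)]{seddighin26}
S.~Seddighin. Maximizing social influence in almost linear time.
arXiv:2609.36236, 2026.

\bibitem[Spaeh et~al.(2026)]{spaeh26}
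F.~Spaeh, T.~Haris, A.~Ene, and H.~L. Nguyen. Efficient algorithms for
influence maximization in general models and observed cascades.
arXiv:2606.22241, 2026.

\end{thebibliography}

\appendix

\section*{Outline of the appendix}

\begin{itemize}
\item Appendix~\ref{app:main} proves Theorem~\ref{thm:main}. It does not use
the later appendices.
\item Appendices~\ref{app:general} and~\ref{app:cascades} derive the two
applications.
\item Appendix~\ref{app:printed} shows why the earlier pseudocode cannot be
kept as printed.
\end{itemize}

\section{Analysis of the template}\label{app:main}

We abbreviate $\eta=\epsest$ and $c=\cest$. At any moment of phase $r$, call a
node $u$ \emph{stale} if the current set $S$ satisfies
\[
(1+\eta)f(u\mid S)+c<\alpha_r .
\]
By \eqref{eq:submod}, a stale node stays stale for the rest of the phase. The
filter that follows an accurate call removes every stale node. A \emph{draw} is
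stale if its node is stale just before it is added to $S$.

\begin{lem}\label{lem:stale}
The probability that all calls are accurate and more than $\epsilon k$ draws
are stale is at most $\delta$.
\end{lem}

\begin{proof}
Let $Y_j$ indicate that draw $j$ is stale, and let $p_j$ be the fraction of $U$
that is stale just before that draw. Set $Y_j=p_j=0$ if there is no $j$-th
draw, and let $B=\sum_{j=1}^kY_j$. Given the history before draw $j$, the mean
of $2^{Y_j}$ is $1+p_j$. Hence $\prod_{j=1}^k2^{Y_j}/(1+p_j)$ has mean $1$. By
Markov's inequality, with probability at least $1-\delta$,
\begin{equation}\label{eq:markov}
2^B\le\frac1\delta\prod_{j=1}^k(1+p_j).
\end{equation}
Fix any run in which \eqref{eq:markov} holds and all calls are accurate. We
show that $B\le\epsilon k$.

Consider a batch drawn from $U$, and let $U'\subseteq U$ consist of the nodes
that are not stale when the batch ends. The first draw directly follows a
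filter, so it has $p_j=0$. Each of the at most $b-1$ other draws has
\[
1+p_j\le1+\frac{|U|-|U'|}{|U|}\le\frac{|U|+1}{|U'|+1},
\]
where the last step holds because either $U'=U$ or $|U|\ge|U'|+1$. The next
batch of the phase, if there is one, is drawn from a subset of $U'$. So the
ratios on the right telescope, and their product over the batches of one phase
is at most $n+1$. There are at most $R$ phases, and \eqref{eq:markov} yields
\[
B\le(b-1)R\log_2(n+1)+\log_2(1/\delta).
\]
If $b\ge2$, this is at most $(b-1)\Lambda\le\epsilon k$. If $b=1$, every draw
is the first of its batch and $B=0$.
\end{proof}

The next lemma is the threshold Greedy analysis of \citet{bv14}, with the
errors carried along.

\begin{lem}\label{lem:greedy}
If all calls are accurate and at most $\epsilon k$ draws are stale, then the
output satisfies $f(S)\ge(1-1/e-\eta-\epsilon)\opt-2kc$.
\end{lem}

\begin{proof}
We may assume that $y=\epsilon+\eta<1$, since otherwise the claim is trivial.
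Let $\Delta=\opt-f(S)\in[0,\opt]$ be the current gap, which never increases,
and let $\alpha_0=A/k$. Once $r$ phases are complete,
\begin{equation}\label{eq:gap}
(1-\eta)\Delta\le k(\alpha_r+c).
\end{equation}
For $r=0$ this follows from $\Delta\le A$. For $r\ge1$, each node $u$ was
discarded in phase $r$ when the solution was some $S'\subseteq S$. Thus
$(1-\eta)f(u\mid S)\le X(u\mid S')+c<\alpha_r+c$, and we sum over $u\in S^*$
using \eqref{eq:submod}.

If all $R$ phases are completed, then \eqref{eq:gap} and
$k\alpha_R\le a/e\le\opt/e$ give $\Delta\le(1/e+\eta)\opt+kc$, which suffices.

Otherwise the algorithm makes $k$ draws, and at least $(1-\epsilon)k$ of them
are not stale. Just before such a draw $v$ is added in phase $r$, inequality
\eqref{eq:gap} for $r-1$ gives
\[
\frac{(1-\eta)\Delta}{k}\le(1+\epsilon)\alpha_r+c
\le(1+\epsilon)(1+\eta)\big(f(v\mid S)+2c\big).
\]
So adding $v$ leaves a gap of at most $(1-\rho/k)\Delta+2c$, where
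$\rho=\frac{1-\eta}{(1+\epsilon)(1+\eta)}\in(0,1)$. The final gap is therefore
at most $e^{-(1-\epsilon)\rho}\opt+2kc$. To bound the coefficient, put
$x=\frac{1-y}{1+y}\in(0,1)$. Using $e^t\ge1+t$ twice, we get
\[
(1-\epsilon)\rho=\frac{1-y+\epsilon\eta}{1+y+\epsilon\eta}\ge x
\qquad\text{and}\qquad
e^{-x}-\frac1e=\frac{1-e^{x-1}}{e^x}\le\frac{1-x}{1+x}=y .
\]
Hence the final gap is at most $(1/e+\epsilon+\eta)\opt+2kc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $k$ draws, so $|S|\le k$. Each call either completes a phase
or starts a batch, and every batch except possibly the last has $b$ draws. So
there are at most $R+\lceil k/b\rceil\le N$ calls, whatever the estimates are.
By a union bound, some call is inaccurate with probability at most $N\prest$.
By Lemma~\ref{lem:stale}, the hypotheses of Lemma~\ref{lem:greedy} then hold
with probability at least $1-N\prest-\delta$.
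\end{proof}

\section{General stochastic diffusion models}\label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Chebyshev's inequality, the average of $1+\lfloor4W/c^2\rfloor$ samples of a
gain is within $c$ of its mean with probability at least $3/4$. By Hoeffding's
inequality, the median of $\lceil8\ln(n/\prest)\rceil$ such averages is within
$c$ with probability at least $1-\prest/n$. So
$O((1+W/c^2)\log(n/\prest))$ samples estimate up to $n$ gains with additive
error $c$, no multiplicative error, and failure probability $\prest$.

We may assume $\epsilon\le1/8$. Let $J=\lceil\log_2n\rceil+3$, and try the
guesses $g=n,n/2,\dots,n/2^{J-1}$ in order. For each, run
Algorithm~\ref{alg:main} with parameters $\epsilon/2$, $\delta/(2J)$ and
$(a,A)=(1,n)$, using the estimator with $c=\epsilon g/(4k)$ and
$\prest=\delta/(2J(N+1))$. Then estimate $f(S)=f(S\mid\emptyset)$ in the same
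way, and return $S$ if the estimate is at least $g+c$.

With probability at least $1-\delta$, for every guess tried, this last estimate
is within $c$ of $f(S)$ and
\[
f(S)\ge(1-1/e-\epsilon/2)\opt-\epsilon g/2 .
\]
Suppose this is so. A returned set has $g\le f(S)\le\opt$, and it is therefore
$(1-1/e-\epsilon)$-approximate. If $g\le\opt/4$, then
$f(S)\ge\opt/2\ge g+2c$, and $S$ is returned. Since $1\le\opt\le n$, the search
does return a set, and every guess it tries exceeds $\opt/8$. It thus makes at
most $J(N+1)$ calls to the estimator, each with $c\ge\epsilon\opt/(32k)$, which
gives the sample bound.
\end{proof}

\section{Observed cascades}\label{app:cascades}

The estimator in this section is that of \citet{cohen97}, whose argument we
recall.

\begin{lem}\label{lem:sketch}
For $\eta\in(0,1/2]$, a call to $\EG$ can be answered with multiplicative error
$\eta$, no additive error and failure probability $\prest$ in time
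$\widetilde O(\eta^{-2}\log(n\ell/\prest)\,\mtot)$. The time bound holds in the
worst case for $\tau=n$ and in expectation for $\tau<n$.
\end{lem}

\begin{proof}
Compute $Z_i=V_i\setminus\Reach_i(S)$ by breadth-first search. Then
$f(u\mid S)=\frac1\ell\sum_id_i(u)$, where $d_i(u)=|\Reach_i(\{u\})\cap Z_i|$.
Give the nodes of $Z_i$ independent exponential labels of rate $1$. If
$d_i(u)>0$, the least label in $\Reach_i(\{u\})\cap Z_i$ is exponential with
rate $d_i(u)$. Repeat this $q$ times, and estimate $d_i(u)$ by the reciprocal
of the average least label, or by $0$ if there is no label. By the Chernoff
bound for sums of exponentials, the relative error exceeds $\eta$ with
probability at most $2e^{-\Omega(\eta^2q)}$. So
$q=O(\eta^{-2}\log(n\ell/\prest))$ suffices for all $i$ and $u$ together.

To find the least labels, process the nodes $z\in Z_i$ in increasing order of
label. Maintain the distance $D(u)$ from each $u\in V_i$ to the processed
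nodes, capped at $\tau+1$. Update it by a reverse breadth-first search from $z$
that expands only the nodes where $D$ decreases. This is correct because, if
$D(u)$ decreases, then $D$ decreases along a shortest path from $u$ to $z$. The
first decrease of $D(u)$ identifies the least label for $u$. Each decrease is a
strict record in a uniformly random order, so $u$ is expanded $O(\log n)$ times
in expectation. For $\tau=n$ distances do not matter, and we expand each node
only on its first visit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cascades}]
Apply Theorem~\ref{thm:main} with parameters $\epsilon/2$, $\delta/2$ and
$(a,A)=(1/n,n)$. Answer its at most $N$ calls by Lemma~\ref{lem:sketch} with
$\eta=\epsilon/2$ and $\prest=\delta/(2N)$.
\end{proof}

\section{The earlier pseudocode}\label{app:printed}

The following examples use exact estimates and $\tau\ge1$. They concern the
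parameter settings printed in \citet{spaeh26}, and do not rule out a suitably
adjusted prefix algorithm. A \emph{pair} consists of two nodes that activate
each other with certainty.

\paragraph{Their Algorithm 1} This version accepts a prefix of length $i$ only
if its gain is at least $\alpha i$, with no slack. Fix $\delta$ and
$\epsilon=1-2^{-1/h}$ for an integer $h\ge1$. Let $n$ be a large power of two,
let the network consist of $n/2$ disjoint pairs, and let $k=n/2$. No node
passes the filter until the threshold $n(1-\epsilon)^r$ equals $2$. At that
threshold the candidates are the nodes of the untouched pairs, and a prefix is
accepted only if it contains no complete pair. A random prefix of length $i$
has this property with probability at most
$\prod_{j<i}(1-j/n)\le e^{-i(i-1)/(2n)}$. Each iteration therefore adds
$O(\sqrt n)$ nodes in expectation. Only $O(\log n)$ iterations are allowed per
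threshold, so the algorithm declares failure with probability $1-o(1)$.

\paragraph{Their Algorithm 2} This version starts at the threshold
$(1-\epsilon)g/k$, and their Theorem~B.1 permits the guess $g=\opt/2$. Take $k$
disjoint pairs and $n-2k$ isolated nodes, so that $\opt=2k$ and $g=k$. Every
node passes the first filter and every prefix passes the test, so the output
consists of $k$ uniformly random nodes. With probability at least $1-2k^2/n$
they are all isolated. The value is then $\opt/2$, which is less than
$(1-1/e-\epsilon)\opt$ for $\epsilon\le0.1$.

\end{document}
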